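\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\vr}{\varphi}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Dynamical convexity without strong dynamical convexity]
{An explicit symmetric sphere which is dynamically convex\\
but not strongly dynamically convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

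\subjclass[2020]{53D10, 53D12, 37J46}
\keywords{Reeb flows, Conley--Zehnder index, dynamical convexity}

\begin{abstract}
Ginzburg and Macarini proved that, for $n\geq 2$, the sphere $S^{2n+1}$ carries an antipodally symmetric contact form which is dynamically convex, is not strongly dynamically convex, and is not equivariantly contactomorphic to a convex form. We give a short proof by means of an explicit formula. The corresponding hypersurface is positively curved away from one closed characteristic, so only one orbit has to be examined. After a small perturbation, the form cannot be made even weakly convex by any contactomorphism in a $C^1$-neighborhood of the equivariant ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

This note is about Reeb flows on the standard contact sphere that commute with the antipodal map, and about the gap between convexity and dynamical convexity for such flows. Our purpose is to give a short proof of the main theorem of Ginzburg and Macarini \cite{GM}, restated below as Theorem \ref{thm:main}.

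To put this theorem in context, recall that convexity of a contact form is not preserved by contactomorphisms. Hofer, Wysocki and Zehnder \cite{HWZ} isolated an invariant consequence of it, dynamical convexity, which is a lower bound on the indices of all closed orbits. Building on work of Liu, Long and Zhu \cite{LLZ}, Ginzburg and Macarini showed that with antipodal symmetry convexity implies a finer condition, which they called strong dynamical convexity. They then separated the two conditions by an example. Later, Abreu and Macarini \cite{AM} found $\mathbb{Z}_p$-invariant dynamically convex forms, with $p\geq 3$, that are not equivariantly convex. Chaidez and Edtmair \cite{CE1,CE2} used the Ruelle invariant to find dynamically convex forms that are not contactomorphic to convex ones at all. These later constructions do not address the failure of strong dynamical convexity.

The example of \cite{GM} starts from an $S^1$-invariant form given by a Hamiltonian on $\C P^n$. The action and the index of all its closed orbits are estimated, and the form is shown to be index-positive. The index of one orbit is then raised by inserting two shears, and the return map is analyzed to rule out new short orbits.

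We keep the idea, due to \cite{GM}, that a symmetric orbit of index $n+2$ with two positive shears violates strong dynamical convexity. The new point is that such an orbit can be placed on a hypersurface which is \emph{positively curved at every other point}. All other closed orbits then have large index for the same reason as on a convex hypersurface, and we never need to find them. The proof consists of the Cauchy--Schwarz inequality, a Taylor expansion and standard properties of the index. It uses no result of \cite{GM}.

\subsection{Strong dynamical convexity}

We begin by fixing conventions, which agree with those of \cite{GM}.

\medskip
\noindent\textbf{Sign and index conventions.}
On $\C^{n+1}$ we use coordinates $z_j=q_j+ip_j$, $0\leq j\leq n$, and the forms $\lambda=\frac12\sum(q_j\,dp_j-p_j\,dq_j)$ and $\omega=d\lambda$. The Hamiltonian vector field of $H$ is $X_H=J\nabla H$, where $J$ is multiplication by $i$. The Conley--Zehnder index $\mu$ takes the value $m$ on the flow of a small positive definite quadratic form on $\R^{2m}$. The index of a degenerate path is the lower limit of the indices of nearby non-degenerate paths. For Reeb orbits, the contact structure is trivialized over a capping disk.
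\medskip

Every contact form defining the standard cooriented contact structure on $S^{2n+1}$ can be written uniquely as
\[
\alpha_H=(\lambda/H)|_{S^{2n+1}},
\]
where $H\colon\C^{n+1}\setminus\{0\}\to(0,\infty)$ is smooth and positively homogeneous of degree two. Radial projection identifies $\alpha_H$ with the restriction of $\lambda$ to $\Sigma_H=H^{-1}(1)$, and its Reeb vector field with $X_H$. The form is antipodally symmetric exactly when $H$ is even.

We call $\alpha_H$ \emph{convex} if the Hessian $d^2H$ is positive definite everywhere. This is the sense in which strict convexity is used in \cite{GM}. We call $\alpha_H$ \emph{weakly convex} if $d^2H\geq0$. Equivalently, $H$ extends to a convex function on $\C^{n+1}$, or $\Sigma_H$ bounds a convex set.

Next we recall the invariants $b_\pm$ from \cite{GG,GM}. On the generalized eigenspace of the eigenvalue one, a symplectic matrix $P$ is the time-one map of a quadratic Hamiltonian with nilpotent vector field. Then $b_\pm(P)$ counts the summands
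\[
\pm\big(p_1q_2+\dots+p_{d-1}q_d+p_d^2/2\big),\qquad d\geq 1,
\]
in the Williamson normal form of this Hamiltonian. These numbers are invariant under symplectic conjugation and additive under direct sums. They vanish on the identity and on matrices without the eigenvalue one. The only other case we shall meet is the shear $E(t)(q,p)=(q-tp,p)$, the flow of $p^2/2$, for which
\begin{equation}\label{eq:b}
b_+(E(t))=1\quad\text{and}\quad b_-(E(t))=0\qquad(t>0).
\end{equation}
For a closed Reeb orbit $\ga$, one defines $b_\pm(\ga)$ using the linearized return map. The orbit is \emph{symmetric} if its image is invariant under the antipodal map.

\begin{definition}[\cite{HWZ,GM}]
A contact form on $S^{2n+1}$ is \emph{dynamically convex} if $\mu(\ga)\geq n+2$ for all closed Reeb orbits $\ga$. An antipodally symmetric form is \emph{strongly dynamically convex} if all simple closed orbits satisfy $\mu(\ga)\geq n+2$ and all symmetric simple closed orbits satisfy
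\[
\mu(\ga)+b_-(\ga)-b_+(\ga)\geq n+2.
\]
\end{definition}

\subsection{Main results}

Let $\cS\subset\Cont(S^{2n+1})$ be the set of contactomorphisms commuting with the antipodal map. We take contactomorphisms to preserve the coorientation. This loses nothing, since the others can be composed with complex conjugation. The first result is \cite[Theorem 1.8]{GM}.

\begin{theorem}\label{thm:main}
For every $n\geq2$, the sphere $S^{2n+1}$ carries an antipodally symmetric contact form $\alpha$ such that
\begin{itemize}
\item[(i)] $\alpha$ is dynamically convex;
\item[(ii)] $\alpha$ is not strongly dynamically convex;
\item[(iii)] $\vr^*\alpha$ is not convex for any $\vr\in\cS$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:C1}
Our form is real analytic. Like the one in \cite{GM}, it can be taken arbitrarily $C^1$-close to the round form $\lambda|_{S^{2n+1}}$; see Remark \ref{rmk:C1proof}.
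\end{remark}

In \cite{GM}, property (iii) is deduced from (ii) by an iteration formula for the index. Here it is checked directly.

The form we use for Theorem \ref{thm:main} is weakly convex. Subtracting one more term from its Hamiltonian gives the next result. It shows in particular that Theorem \ref{thm:main} holds whichever meaning is given to the word ``convex''.

\begin{theorem}\label{thm:open}
For every $n\geq2$, the form $\alpha$ in Theorem \ref{thm:main} and Remark \ref{rmk:C1} can be chosen with the following further property. The set $\cS$ has a $C^1$-open neighborhood $U$ in $\Cont(S^{2n+1})$ such that $\vr^*\alpha$ is not weakly convex for any $\vr\in\overline U$.
\end{theorem}

This strengthens the conclusion of \cite[Theorem 1.10]{GM}, where $n$ is odd and $\cS$ is only known to lie in $\overline U$. The idea of gaining stability by excluding weak convexity, which is a closed condition, comes from \cite[Section 1.2]{AM}.

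\subsection{Organization of the paper}

Section \ref{sec:background} collects the index theory that we need. In Section \ref{sec:main} we write down the example and deduce Theorem \ref{thm:main} from two lemmas, which are proved in Section \ref{sec:lemmas}. Theorem \ref{thm:open} is proved in Section \ref{sec:open}.

\section{Background on the index of symplectic paths}
\label{sec:background}

The material of this section is essentially standard. We include the short proofs in order to keep the note self-contained.

\subsection{Basic properties}

All paths $\Ga\colon[0,T]\to\Sp(2m)$ start at the identity and have $T>0$. A path is non-degenerate if $\Ga(T)$ does not have the eigenvalue one. Write $E_\delta(t)$ for the flow of $(p^2-\delta q^2)/2$ on $\R^2$, so that $E_0=E$. We use the following facts; see \cite{Lo,SZ} for (a)--(c) and \cite{RS} for (d).
\begin{itemize}
\item[(a)] The index is lower semicontinuous in the $C^0$-topology and locally constant on non-degenerate paths. It is invariant under conjugation and reparametrization, and additive under direct sums.
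\item[(b)] Multiplying a path by a loop of Maslov index $k$, based at the identity, adds $2k$ to its index.
\item[(c)] For $a\geq0$, the path $e^{iat}$ on $[0,T]$ has index $2\lceil aT/2\pi\rceil-1$. For $\delta>0$, the hyperbolic path $E_\delta$ has index zero.
\item[(d)] (Crossing formula) Let $\Ga_s$, $0\leq s\leq1$, be a smooth family of paths with $\Ga_0$ and $\Ga_1$ non-degenerate, and put $P_s=\Ga_s(T)$. Suppose that all the quadratic forms $v\mapsto\omega(v,(\partial_sP_s)v)$ on $\ker(P_s-I)$ are non-degenerate. Then $\mu(\Ga_1)-\mu(\Ga_0)$ is the sum of their signatures.
\end{itemize}

\subsection{Monotonicity}

Given a path $A(t)$ of symmetric matrices, let $\Ga_A$ be the solution of $\dot\Ga=JA\Ga$ starting at the identity.

\begin{lemma}\label{lemma:monotone}
If $A_0(t)\leq A_1(t)$ for all $t$, then $\mu(\Ga_{A_0})\leq\mu(\Ga_{A_1})$.
\end{lemma}

\begin{proof}
Any small change of the endpoint of $\Ga_A$ is realized by a small change of $A$: multiply $\Ga_A(t)$ by $\exp(tJB)$ with $B$ small and symmetric. Hence, by the definition of $\mu$, an arbitrarily small perturbation of $A_1$ makes $\Ga_{A_1}$ non-degenerate without changing its index. Then perturb $A_0$ slightly, so that $A_0<A_1$ and $\Ga_{A_0}$ is non-degenerate. By lower semicontinuity, this does not decrease $\mu(\Ga_{A_0})$.

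Now let $\Ga_s$ be generated by $A_0+s(A_1-A_0)$. Variation of constants gives
\[
\partial_sP_s=P_sJB_s,\qquad B_s=\int_0^T\Ga_s^{\top}(A_1-A_0)\Ga_s\,dt>0.
\]
If $P_sv=v\neq0$, then $\omega(v,P_sJB_sv)=\omega(v,JB_sv)=\langle v,B_sv\rangle>0$. The lemma follows from (d).
\end{proof}

For instance, $\mu(E)\leq\mu(E_\delta)$ for small $\delta>0$ by lower semicontinuity, and the lemma gives the opposite inequality. Thus, on any interval $[0,T]$,
\begin{equation}\label{eq:shear}
\mu(E_\delta)=0\qquad\text{for all }\delta\geq0.
\end{equation}

\begin{corollary}\label{cor:positive}
If $A(t)>0$ for all $t$, then $\mu(\Ga_A)\geq m$. The same is true if $A(t)\geq0$ for all $t$ and $\Ga_A$ is non-degenerate.
\end{corollary}

\begin{proof}
In the first case, compare $A$ with $\eta I$ for a small $\eta>0$. In the second, replacing $A$ by $A+\eta I$ does not change the index.
\end{proof}

\subsection{Reeb orbits and half-orbits}

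The \emph{linearized flow} along an orbit $\ga$ of $X_H$ on $\Sigma_H$ is the path $\Ga=\Ga_A$ in $\Sp(2n+2)$ with $A(t)=d^2H(\ga(t))$.

\begin{proposition}\label{prop:Reeb}
Let $\ga\colon[0,T]\to\Sigma_H$ be a closed orbit with linearized flow $\Ga$. Then $\mu(\ga)=\mu(\Ga)+1$ and $b_\pm(\ga)=b_\pm(\Ga(T))$.
\end{proposition}

\begin{proof}
Along $\Sigma_H$, the vector fields $z/2$ and $X_H$ form a symplectic frame of the symplectic complement of the contact structure. The flow preserves both of them, because it commutes with dilations. Add this frame to a trivialization of the contact structure over a capping disk. We obtain a trivialization of $T\C^{n+1}$ over the disk, necessarily homotopic to the constant one. In it, $\Ga$ is the direct sum of the linearized Reeb flow and the constant path in $\Sp(2)$. The latter has index $-1$ and $b_\pm=0$.
\end{proof}

Our obstruction to equivariant convexity is the index of half of a symmetric orbit. This index is also the starting point of the estimates in \cite{LLZ} and \cite[Section 4]{GM}.

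\begin{proposition}\label{prop:half}
Let $H$ be even, and let $\ga$ be an orbit on $\Sigma_H$ with $\ga(t+\tau)=-\ga(t)$ for some $\tau>0$. Let $\Ga$ be its linearized flow on $[0,\tau]$, and let $\vr\in\cS$. If $\vr^*\alpha_H$ is convex, then $\mu(\Ga)\geq n+1$. The same is true if $\vr^*\alpha_H$ is weakly convex and $\Ga$ is non-degenerate.
\end{proposition}

\begin{proof}
Write $\vr^*\alpha_H=\alpha_K$, where $K$ is even, and define a diffeomorphism of $\C^{n+1}\setminus\{0\}$ by
\[
\psi(z)=\sqrt{K(z)/H(\vr(z/|z|))}\;\vr(z/|z|).
\]
Then $H\circ\psi=K$ and $\psi^*(\lambda/H)=\lambda/K$, so $\psi$ is symplectic. The linearized flow of $K$ along its orbit $\ga'=\psi^{-1}\circ\ga$ is
\[
\Ga'(t)=B(t)^{-1}\Ga(t)B(0),\qquad\text{where } B(t)=d\psi(\ga'(t)).
\]
Since $\psi$ is odd, $d\psi$ is even, and so $B$ is $\tau$-periodic. The loop $B|_{[0,2\tau]}$ is contractible, because $\ga'|_{[0,2\tau]}$ is contractible in $\C^{n+1}\setminus\{0\}$. It is twice the loop $B|_{[0,\tau]}$, which therefore has Maslov index zero. By (a) and (b), the paths $\Ga$ and $\Ga'$ have the same index on $[0,\tau]$. Their endpoints are conjugate. It remains to apply Corollary \ref{cor:positive} to $\Ga'$.
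\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Idea of the proof}

Start with the quadratic form $Q=|z|^2-q_n^2$. Along the unit circle in the $z_0$-plane, its linearized flow has a shear in the $z_n$-direction. Of course, $Q$ is only semidefinite. We repair this by taking the Euclidean norm of a triple $(Q,M,R)$ of quadratic forms. The form $R$ supplies the missing convexity everywhere off the circle, but affects the norm only to fourth order along it. The form $M$ affects the norm to second order and creates a second shear, in the $z_1$-direction.

\subsection{Proof of the theorem}

Fix $n\geq2$ and $\ep\in(0,1)$. (The value of $\ep$ matters only for Remark \ref{rmk:C1}.) Write $z=(z_0,w)$ with $w=(z_1,\dots,z_n)$, and consider the quadratic forms
\[
Q=|z|^2-q_n^2,\qquad M=\im(\bar z_0z_1),\qquad R=|w|^2+q_n^2/\ep.
\]
The example is $\alpha=\alpha_H$, where
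\begin{equation}\label{eq:H}
\boxed{\;H=(1-\ep)\,Q+\ep\sqrt{Q^2+M^2+R^2}.\;}
\end{equation}
The forms $Q$ and $R$ are non-negative and $Q+R\geq|z|^2$. Hence $H$ is positive and real analytic away from the origin. It is also even and homogeneous of degree two. The hypersurface $\Sigma_H$ meets the plane $w=0$ in the circle
\[
\ga_0(t)=(e^{2it},0,\dots,0).
\]
All that we need to know about $H$ is contained in the following two lemmas.

\begin{lemma}\label{lemma:Hessian}
We have $d^2H\geq(1-\ep)\,d^2Q\geq0$ everywhere, and $d^2H$ is positive definite wherever $w\neq0$.
\end{lemma}

\begin{lemma}\label{lemma:orbit}
The curve $\ga_0$ is an orbit of $X_H$. With respect to the splitting $\C^{n+1}=\C\oplus\C\oplus\C^{n-2}\oplus\C$, its linearized flow is
\begin{equation}\label{eq:Gamma}
\Ga(t)=e^{2it}\;\oplus\;e^{2it}E(\ep t)\;\oplus\;e^{2it}I_{\C^{n-2}}\;\oplus\;E(2t).
\end{equation}
\end{lemma}

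The orbit $\ga_0$ has minimal period $\pi$. It is symmetric, since $\ga_0(t+\pi/2)=-\ga_0(t)$.

\medskip
\noindent\emph{Proof of} (i).
A closed orbit which is not an iterate of $\ga_0$ never meets the plane $w=0$. By Lemma \ref{lemma:Hessian} and Corollary \ref{cor:positive}, its linearized flow has index at least $n+1$. For the $k$-th iterate of $\ga_0$, we add up the indices of the summands in \eqref{eq:Gamma}, using (b), (c) and \eqref{eq:shear}:
\begin{equation}\label{eq:iterates}
\mu(\Ga|_{[0,k\pi]})=(2k-1)+2k+(n-2)(2k-1)+0\geq n+1,
\end{equation}
with equality for $k=1$. By Proposition \ref{prop:Reeb}, the form $\alpha$ is dynamically convex and $\mu(\ga_0)=n+2$.

\medskip
\noindent\emph{Proof of} (ii).
We have $\Ga(\pi)=I\oplus E(\ep\pi)\oplus I\oplus E(2\pi)$. By \eqref{eq:b} and Proposition \ref{prop:Reeb}, $b_+(\ga_0)=2$ and $b_-(\ga_0)=0$. Therefore
\[
\mu(\ga_0)+b_-(\ga_0)-b_+(\ga_0)=n<n+2.
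\]

\noindent\emph{Proof of} (iii).
On $[0,\pi/2]$, the paths $e^{2it}E(s\ep t)$, $0\leq s\leq1$, are all non-degenerate, because their endpoints have $-1$ as their only eigenvalue. So they all have the index of $e^{2it}$, which is $1$. Hence
\begin{equation}\label{eq:half}
\mu(\Ga|_{[0,\pi/2]})=1+1+(n-2)+0=n.
\end{equation}
By Proposition \ref{prop:half}, $\vr^*\alpha$ is not convex for any $\vr\in\cS$. \qed

\begin{remark}\label{rmk:C1proof}
As $\ep\to0$, the function
\[
H=(1-\ep)Q+\sqrt{\ep^2Q^2+\ep^2M^2+(\ep|w|^2+q_n^2)^2}
\]
converges to $Q+q_n^2=|z|^2$, uniformly on compact sets. By Lemma \ref{lemma:Hessian}, it is convex on every ball avoiding the origin. If differentiable convex functions on an open convex set converge pointwise to a differentiable function, then their gradients converge locally uniformly \cite[Theorem 25.7]{Ro}. Thus $\alpha\to\lambda|_{S^{2n+1}}$ in the $C^1$-topology.
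\end{remark}

\section{Proofs of the two lemmas}
\label{sec:lemmas}

Set $N=\sqrt{Q^2+M^2+R^2}$, so that $H=(1-\ep)Q+\ep N$.

\subsection{Proof of Lemma \ref{lemma:Hessian}}

Fix $z\neq0$ and consider the quadratic form
\[
L(v)=\frac{Q(z)Q(v)+M(z)M(v)+R(z)R(v)}{N(z)}.
\]
By the Cauchy--Schwarz inequality, $N(v)\geq L(v)$ for all $v$, with equality at $v=z$. So $N-L$ has a minimum at $z$, and $d^2N(z)\geq d^2L$. Since $n\geq2$, we have $|M|\leq|z_0|^2+|z_1|^2\leq Q$, whence $Q(z)Q(v)+M(z)M(v)\geq0$. It follows that
\[
\tfrac12\,d^2H(z)(v,v)\;\geq\;(1-\ep)\,Q(v)+\ep\,\frac{R(z)}{N(z)}\,R(v).
\]
This proves the first assertion. If $w\neq0$, then $R(z)>0$, and the right-hand side is positive definite because $Q+R$ is. \qed

\subsection{Proof of Lemma \ref{lemma:orbit}}

Near the circle $\ga_0$ we have $Q=|z_0|^2+O(|w|^2)$, $M=O(|w|)$ and $R=O(|w|^2)$. Expanding the square root gives
\[
H=Q+\frac{\ep M^2}{2|z_0|^2}+O(|w|^4).
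\]
In particular $X_H=2iz$ along the circle, so $\ga_0$ is an orbit. Moreover, the quadratic form $\frac12d^2H(\ga_0(t))$, which generates the linearized flow, is
\[
|z_0|^2+\Big(|z_1|^2+\frac\ep2\big(\im(e^{-2it}z_1)\big)^2\Big)+\sum_{j=2}^{n-1}|z_j|^2+p_n^2.
\]
The variables separate. Each of $z_0,z_2,\dots,z_{n-1}$ is multiplied by $e^{2it}$, and $z_n$ evolves by $E(2t)$. Finally, the substitution $z_1=e^{2it}u$ turns the equation for $z_1$ into Hamilton's equation for $\frac\ep2(\im u)^2$, whose flow is $E(\ep t)$. \qed

\section{Proof of Theorem \ref{thm:open}}
\label{sec:open}

For small $\delta>0$, put
\[
H_\delta=H-\delta q_n^2\qquad\text{and}\qquad\alpha_\delta=\alpha_{H_\delta}.
\]
This form is antipodally symmetric and real analytic, and it tends to $\alpha$ in the $C^\infty$-topology as $\delta\to0$.

The curve $\ga_0$ is still an orbit. Its linearized flow is \eqref{eq:Gamma} with the last summand replaced by the hyperbolic path $E_\delta(2t)$. By \eqref{eq:shear}, formulas \eqref{eq:iterates} and \eqref{eq:half} are unchanged. Now $b_+(\ga_0)=1$ and $b_-(\ga_0)=0$, so
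\[
\mu(\ga_0)+b_-(\ga_0)-b_+(\ga_0)=n+1,
\]
and $\alpha_\delta$ is not strongly dynamically convex. Furthermore, the path in \eqref{eq:half} has become non-degenerate. By Proposition \ref{prop:half}, $\vr^*\alpha_\delta$ is not weakly convex for any $\vr\in\cS$.

We claim that $\alpha_\delta$ is dynamically convex for all small $\delta$. Otherwise, by Proposition \ref{prop:Reeb}, there are $\delta_j\to0$ and closed orbits $\ga_j$ on $\Sigma_{H_{\delta_j}}$, of periods $T_j$, whose linearized flows satisfy $\mu(\Ga_j)\leq n$. By Lemmas \ref{lemma:Hessian} and \ref{lemma:monotone}, $\mu(\Ga_j)$ is at least the index of the flow of $(1-\ep)Q-\delta_jq_n^2$ on $[0,T_j]$. This flow is the sum of $n$ rotations and one hyperbolic path, so
\[
n\geq\mu(\Ga_j)\geq n\big(2\lceil(1-\ep)T_j/\pi\rceil-1\big).
\]
Hence $T_j\leq\pi/(1-\ep)$. Passing to a subsequence, we may assume that $T_j\to T$ and $\ga_j(0)\to z\in\Sigma_H$. Here $T>0$, since otherwise
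\[
X_H(z)=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}\dot\ga_j(t)\,dt=0.
\]
Thus the $\ga_j$ converge to a closed orbit of $X_H$, and the $\Ga_j$, rescaled to a common interval, converge to its linearized flow. By lower semicontinuity, the latter has index at most $n$. This contradicts the dynamical convexity of $\alpha$ and proves the claim.

Finally, fix such a $\delta$, and let $\mathcal C$ be the set of contactomorphisms $\vr$ for which $\vr^*\alpha_\delta$ is weakly convex. If $\vr_j\to\vr$ in the $C^1$-topology, then the Hamiltonians of the forms $\vr_j^*\alpha_\delta$ converge pointwise to that of $\vr^*\alpha_\delta$. Pointwise limits of convex functions are convex, so $\mathcal C$ is $C^1$-closed. The set $\cS$ is also closed, and we have seen that it is disjoint from $\mathcal C$. Since the $C^1$-topology is metrizable, $\cS$ has an open neighborhood $U$ whose closure misses $\mathcal C$. \qed

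\end{document}
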